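\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\pt}[1]{$\boldsymbol{(#1)}$}

\begin{document}

\title[Rational blow-downs and Todorov surfaces]
{Rational blow-downs of a product-quotient surface and the eleven
families of Todorov surfaces}
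\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J29; Secondary 14J10, 14J17, 14J28}

\keywords{Todorov surfaces, $\mathbb{Q}$-Gorenstein smoothing,
product-quotient surfaces, rational blow-down}


\setcounter{section}{-1}

\begin{abstract}
Lee and Polizzi smoothed a surface $X=(C_1\times C_2)/\ZZ_4$ with sixteen
points of type $\frac14(1,1)$ to a Todorov surface, and asked which
rational blow-downs of its resolution are complex surfaces. We answer
this for all $2^{16}$ sets of exceptional curves. There are $38$
diffeomorphism types; we identify $37$ of them with complex surfaces and
prove that the last one has no complex structure. We also determine the
$\QQ$-Gorenstein deformation space of $X$, and recover from it all eleven
families of Todorov surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Todorov surface} is a minimal surface of general type with
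$p_g=1$ and $q=0$ whose bicanonical map factors through an involution
with quotient birational to a K3 surface. Such surfaces appear in
\cite{To81} in connection with the Torelli problem. Morrison \cite{Mo88}
proved that they form eleven irreducible families, with $1\le K^2\le 8$.

Lee and Polizzi \cite{LPo15} related them to product-quotient surfaces.
Take two plane curves $C_1$, $C_2$ of the form $y^4=f(x_0,x_1)$, with $f$
a binary quartic without multiple roots, and let a generator of $G=\ZZ_4$
act on both by $y\mapsto\sqrt{-1}\,y$. The quotient
\[
X=(C_1\times C_2)/G
\]
has sixteen points of type $\frac14(1,1)$, so its minimal resolution $S$
carries sixteen disjoint $(-4)$-curves. By \cite[Theorem 4.6]{LPo15}, $X$
has a $12$-dimensional family of $\QQ$-Gorenstein deformations whose
general member is a Todorov surface with $K^2=8$. Leaving up to six
suitable points unsmoothed gives Todorov surfaces with $2\le K^2\le7$
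\cite[Remark 4.7]{LPo15}.

The same paper asks whether the rational blow-down of $t$ of the
$(-4)$-curves of $S$ has a complex structure for $1\le t\le16$, and asks
for a description of it when it does. The results just quoted settle the
range $10\le t\le 16$, for a suitable choice of the curves. The analogous
problem for sections of the elliptic surface $E(4)$ was studied in
\cite{Go95}, \cite{RS06} and \cite{Lee10}.

Here we answer the question for every $t$ and every choice of the curves.
The answer depends on the choice, and is best expressed by a graph. Call
the four fixed points of $G$ on $C_1$ \emph{rows} and those on $C_2$
\emph{columns}. The singular points of $X$ are indexed by the set $\EE$ of
edges of the complete bipartite graph $K_{4,4}$ on the rows and columns.
Identifying both the rows and the columns with $\FF_2^2$, we also view
$\EE$ as the affine space $\FF_2^4$. For $T\subseteq\EE$ let $\Gamma_T$ be
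the graph with all eight vertices and edge set $T$, and put
\[
t=|T|,\qquad g=b_1(\Gamma_T),\qquad
\alpha=4-\dim(\text{affine span of }\EE\setminus T),
\]
where $\dim\emptyset=-1$. Let $X_T$ be the surface obtained from $S$ by
contracting the $(-4)$-curves indexed by $T$, and let $S(T)$ be the
rational blow-down of these curves. We call $T$ a \emph{pair of squares}
if $\Gamma_T$ is the disjoint union of two $4$-cycles, and a
\emph{dumbbell} if it is a pair of squares with one further edge. There
are $18$ pairs of squares and $18\cdot 8=144$ dumbbells.

\begin{main}\label{thmA}
For $T\subseteq\EE$, these conditions are equivalent:
\begin{itemize}
\item[\pt{a}] the smooth manifold $S(T)$ admits a complex structure;
\item[\pt{b}] $X_T$ has a $\QQ$-Gorenstein smoothing;
\item[\pt{c}] $X$ has a smoothing whose Milnor number is $0$ at the points
of $T$ and $1$ at the other singular points;
\item[\pt{d}] $T$ is not a dumbbell.
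\end{itemize}
When they hold, $X_T$ has a $\QQ$-Gorenstein smoothing whose general
fibre, which is diffeomorphic to $S(T)$, is the blow-up of a minimal
surface $M$ at $n$ points. Here $n$ is the number of components of
$\Gamma_T$ which are trees, and $M$ is
\begin{itemize}
\item a K3 surface, if $g=0$;
\item an elliptic surface $E(2)_2$, if $g=1$;
\item an elliptic surface $E(2)_{2,2}$, if $T$ is a pair of squares;
\item a Todorov surface with $K^2=g-1$ and
$\operatorname{Pic}(M)[2]\cong\ZZ_2^{\alpha}$, in all other cases.
\end{itemize}
\end{main}

So every choice of $t\neq9$ curves gives a complex surface, while for
$t=9$ exactly $144$ of the $11440$ choices do not. The exceptional
manifold is homeomorphic to a complex surface (Remark \ref{rem.homeo}).

\begin{main}\label{thmB}
Two of the manifolds $S(T)$ are diffeomorphic if and only if they have the
same triple $(t,g,\alpha)$. Counting $S=S(\emptyset)$, there are exactly
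$38$ diffeomorphism types; they are listed in Table \ref{table}.
\end{main}

Finally we determine all the $\QQ$-Gorenstein deformations of $X$ itself.
Let $\MM\subset\CC^{\EE}$ be the $10$-dimensional space of
\emph{semi-magic squares}, the $4\times4$ matrices whose row sums and
column sums are all equal. Call a subgraph \emph{balanced} if it has as
many rows as columns.

\begin{main}\label{thmC}
Let $\Def^{\mathrm{QG}}(X)$ be the base of the semiuniversal
$\QQ$-Gorenstein deformation of $X$.
\begin{itemize}
\item[\pt{i}] $\Def^{\mathrm{QG}}(X)$ is smooth of dimension $12$. It can
be identified with $(\CC^2\times\MM,0)$ so that the point indexed by $e$
is smoothed exactly where the entry $m_e$ of $m\in\MM$ is non-zero.
\item[\pt{ii}] Some $\QQ$-Gorenstein deformation of $X$ smooths exactly
the points of $T$ if and only if either $\Gamma_T$ has no bridge, or all
its components are balanced and no bridge cuts a component into two
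balanced parts. The possible values of $t$ are $0$, $4$ and
$6,7,\dots,16$.
\item[\pt{iii}] Each of the eleven families of Todorov surfaces contains
minimal resolutions of $\QQ$-Gorenstein deformations of $X$.
\end{itemize}
\end{main}

Since $h^2(\Theta_X)=14$ \cite[Theorem 4.6]{LPo15}, the usual vanishing
criterion for globalizing local smoothings does not apply to $X$. We use
instead that $X_T$ is a double cover of a nodal K3 surface, and we move
the branch curve off the nodes. Smoothing points of type $\frac14(1,1)$
by moving a branch curve is the method of \cite{Lee10} and \cite{LPo15},
and the modification of branch curves on K3 surfaces by $(-2)$-curves is
used in \cite{Ri09}; for smooth double covers of K3 surfaces in general,
see \cite{Ga19}. What we add is that the K3 surface is allowed to leave
the Kummer locus, and that the resulting obstruction is computed exactly
from $\Gamma_T$.

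Section \ref{sec.prel} collects the known results that we need. In
Section \ref{sec.main} we describe $S$ as a double cover of a Kummer
surface and compute $\pi_1(S(T))$. Section \ref{sec.XT} constructs the
smoothings of $X_T$. Section \ref{sec.ST} treats the dumbbell and proves
Theorem \ref{thmB}. In Section \ref{sec.X} we return to $X$, complete the
proof of Theorem \ref{thmA} and prove Theorem \ref{thmC}.

\medskip

\textbf{Notation and conventions.}
Surfaces are compact complex surfaces and deformations are analytic; their
bases are germs, and we shrink representatives without comment. We write
$E(2)_2$, respectively $E(2)_{2,2}$, for a minimal elliptic surface with
$p_g=1$, $q=0$ whose multiple fibres are exactly one, respectively two,
double fibres. An isolated vertex counts as a tree, and a \emph{bridge}
is an edge which lies on no cycle.

\section{Preliminaries}\label{sec.prel}

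\subsection{The singularity $\frac14(1,1)$ and rational blow-downs}
\label{sub.local}

The reduced base of the semiuniversal deformation of $\frac14(1,1)$ has
two components, which meet only at the origin \cite[Section 8]{Pin74}. One
of them has a simultaneous resolution, and Milnor number $1$. The other
has Milnor number $0$ and carries the semiuniversal $\QQ$-Gorenstein
deformation \cite{KSB88}
\begin{equation}\label{eq.versal}
\{w^2=uv+\lambda\}/\pm1,
\end{equation}
where $-1$ changes the signs of $u$, $v$ and $w$. The Milnor fibre of
\eqref{eq.versal} is a rational homology ball with fundamental group
$\ZZ_2$, a quotient of the fundamental group $\ZZ_4$ of its boundary.
The rational blow-down of a $(-4)$-curve replaces a tubular neighbourhood
by this ball, and is well defined up to diffeomorphism \cite{FS97}. In
particular, the general fibre of a $\QQ$-Gorenstein smoothing of $X_T$ is
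diffeomorphic to $S(T)$; see \cite[Section 2]{RS06}.

Let $h(u,v,s)$ be a holomorphic germ, even in $(u,v)$, such that
$h(u,v,0)$ is $uv$ times a unit. By the equivariant Morse lemma with
parameters, the family
\begin{equation}\label{eq.local}
\{w^2=h(u,v,s)\}/\pm1
\end{equation}
is the pull-back of \eqref{eq.versal} by $\lambda=h(0,0,s)$. If
$h(0,0,s)\ne0$, its fibre is smooth and is a double cover of
$\CC^2/\pm1$, branched over the node and over a smooth curve that misses
the node.

\subsection{K3 surfaces}\label{sub.K3}

We use two standard facts about a K3 surface $\Sigma$; see
\cite[Chapter VIII]{BHPV}. First, a connected reduced curve
$D\subset\Sigma$ satisfies
\begin{equation}\label{eq.RR}
h^0(\oo_\Sigma(D))=p_a(D)+1,\qquad
h^1(\oo_\Sigma(D))=h^2(\oo_\Sigma(D))=0.
\end{equation}
Second, let $\Lambda$ be a subspace of
$\operatorname{Pic}(\Sigma)\otimes\QQ$. By the local Torelli theorem, the
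locus $\Def(\Sigma,\Lambda)\subseteq\Def(\Sigma)$ on which $\Lambda$
remains of type $(1,1)$ is smooth, with tangent space
$\Lambda^\perp\subseteq H^{1,1}(\Sigma)$. The line bundles with class in
$\Lambda$ extend uniquely over it. No other line bundle does, because the
intersection form on $H^{1,1}(\Sigma)$ is non-degenerate.

\subsection{Classification results}

\begin{theorem}[\cite{Mo88}]\label{teo.Morrison}
Let $M$ be a Todorov surface and let $2^{\alpha}$ be the order of
$\operatorname{Pic}(M)[2]$. Then $(\alpha,K_M^2)$ is one of
\begin{gather*}
(0,1),\ (0,2),\ (0,3),\ (1,2),\ (1,3),\ (1,4),\\
(2,4),\ (2,5),\ (3,6),\ (4,7),\ (5,8).
\end{gather*}
For each pair, the Todorov surfaces form one irreducible family; in
particular they are all diffeomorphic.
\end{theorem}

\begin{theorem}\label{teo.known}
\pt{i} \textup{\cite{Cat79}} Minimal surfaces of general type with
$K^2=p_g=1$ are simply connected.

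\pt{ii} \textup{\cite[Chapter I]{FM94}} A relatively minimal elliptic
surface over $\PP^1$ with $\chi(\oo)>0$ is determined up to diffeomorphism
by $\chi(\oo)$ and the multiplicities of its multiple fibres.

\pt{iii} \textup{\cite{Br96}} The plurigenera of a K\"ahler surface depend
only on the underlying oriented smooth manifold.
\end{theorem}

We also recall that a surface with even first Betti number is K\"ahler and
has $b_2^+=2p_g+1$.

\section{The main construction}\label{sec.main}

Let $H\subset G$ be the subgroup of order $2$, and set $Z=C_1\times C_2$
and $Y=Z/H$. The curves $E_1=C_1/H$ and $E_2=C_2/H$ have genus $1$. Choose
their origins so that $G/H$ acts by $-1$, and put $A=E_1\times E_2$. Then
the rows are $E_1[2]$, the columns are $E_2[2]$, and $\EE=A[2]$. The map
$Y\to A$ is a double cover branched over
\[
\Delta=(E_1[2]\times E_2)\cup(E_1\times E_2[2]),
\]
and it descends to a double cover $X\to A/\pm1$.

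Let $\Sigma$ be the K3 surface which resolves $A/\pm1$. It contains
sixteen disjoint exceptional curves $N_e$, one for each edge $e$. The
components of $\Delta$ give eight disjoint $(-2)$-curves $F_i$, one for
each vertex $i$. We have $F_iN_e=1$ if $i$ is an end of $e$, and
$F_iN_e=0$ otherwise.

\begin{proposition}\label{prop.cover}
The surface $S$ is the double cover of $\Sigma$ branched over $\sum F_i$,
and the exceptional curves of $S\to X$ are the preimages $\tilde N_e$ of
the $N_e$. Moreover $S$ is a K3 surface blown up at eight points, and
\[
b_1(S(T))=0,\qquad b_2^+(S(T))=3,\qquad b_2^-(S(T))=27-t.
\]
\end{proposition}

\begin{proof}
At a fixed point of $G$ on $Z$, take linearizing coordinates $x$, $y$ on
the two factors and put $u=x^2$, $v=y^2$, $w=xy$. Then $u,v$ are
coordinates on $A$, and
\begin{equation}\label{eq.Xlocal}
Y=\{w^2=uv\},\qquad X=\{w^2=uv\}/\pm1.
\end{equation}
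The resolutions $S$ and $\Sigma$ have charts with coordinates $(x^4,y/x)$
and $(u^2,v/u)=(x^4,(y/x)^2)$, together with the symmetric charts. This
proves the first assertion. Hence $K_S$ is the ramification divisor, which
consists of eight disjoint $(-1)$-curves. Since $q(S)=0$, contracting them
gives a K3 surface. Each rational blow-down lowers $b_2^-$ by one and
preserves $b_1$ and $b_2^+$.
\end{proof}

To a connected subgraph $\gamma$ of $K_{4,4}$ we attach the connected
nodal curve
\[
D_\gamma=\sum_{i\in\gamma}F_i+\sum_{e\in\gamma}N_e,
\qquad p_a(D_\gamma)=b_1(\gamma).
\]
As $\gamma$ runs through the components of $\Gamma_T$, the curves
$D_\gamma$ are disjoint and
\begin{equation}\label{eq.D}
D_\gamma N_e=0\ \ (e\in T),\qquad
\sum_\gamma D_\gamma+\sum_{e\in T}N_e=\sum_iF_i+2\sum_{e\in T}N_e.
\end{equation}
By Proposition \ref{prop.cover} the last divisor is linearly equivalent to
$2L_T$ for some $L_T\in\operatorname{Pic}(\Sigma)$. Let
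$\Lambda_T\subseteq\operatorname{Pic}(\Sigma)\otimes\QQ$ be the span of
these $D_\gamma$ and of the $N_e$ with $e\in T$; it contains $L_T$. The
next lemma explains the role of dumbbells.

\begin{lemma}\label{lem.key}
\pt{i} Let $e$ be a bridge of $\Gamma_T$, cutting its component into
$\gamma'$ and $\gamma''$. If $D_{\gamma'}\in\Lambda_T$, then
$T\setminus\{e\}$ is a pair of squares.

\pt{ii} If $e\notin T$ and $N_e\in\Lambda_T$, then $T\cup\{e\}$ is a pair
of squares.
\end{lemma}

\begin{proof}
In both cases we have a relation $\sum x_iF_i+\sum y_{ij}N_{ij}=0$ in
which
\[
x_i=x_j\ \text{ for } ij\in T\setminus\{e\},\qquad
y_{ij}=0\ \text{ for } ij\notin T\cup\{e\}.
\]
Intersecting with $N_{ij}$ gives $x_i+x_j=2y_{ij}$. Intersecting with the
fibres of the two projections $\Sigma\to\PP^1$ shows that the $x_i$ have
sum zero over the rows and also over the columns. In case \pt{i} the
values of $x$ at the two ends of $e$ are different, and in case \pt{ii}
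their sum is not zero. In particular $x\neq0$.

We have $x_i=\pm x_j$ along every edge other than $e$, and $K_{4,4}$
minus an edge is connected. After scaling, therefore, every $x_i$ is
$\pm1$, and each sign occurs on two rows and on two columns. So
$T_0=\{ij : x_i=x_j\}$ is a pair of squares, and
$T\setminus\{e\}=T_0\setminus\{e\}$. Finally $e\notin T_0$ in case \pt{i},
and $e\in T_0$ in case \pt{ii}.
\end{proof}

\begin{proposition}\label{prop.pi1}
We have $\pi_1(S(\EE))\cong\ZZ^4\rtimes\{\pm1\}$, and
$\pi_1(S(T))\cong\ZZ_2^{\alpha}$ for $T\ne\EE$. In all cases
$H_1(S(T),\ZZ)\cong\ZZ_2^\alpha$.
\end{proposition}

\begin{proof}
Let $V$ be the minimal resolution of $Y$, so that $\pi_1(V)=\pi_1(Y)$.
Each singular fibre of $V\to E_1$ consists of a double copy of $E_2$ and
four reduced rational tails. As there are no multiple fibres, the kernel
of the surjection $\pi_1(V)\to\pi_1(E_1)$ is the image of the fundamental
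group of a general fibre \cite[Lemma 1.5]{No83}. Moving this fibre close
to a singular one, we see that the kernel is the image of $\pi_1(E_2)$.
Projecting to $E_2$, we conclude that $\pi_1(Y)\to\pi_1(A)$ is an
isomorphism.

Let $X^\circ$ be the smooth locus of $X$ and $\mu_e\in\pi_1(X^\circ)$ a
meridian of $\tilde N_e$. By van Kampen's theorem, $\pi_1(S(T))$ is
obtained from $\pi_1(X^\circ)$ by killing $\mu_e^2$ for $e\in T$ and
$\mu_e$ for $e\notin T$. The cover $Y\to X$ is \'etale over $X^\circ$, and
the $\mu_e^2$ generate the local fundamental groups at the nodes of $Y$.
Thus $\pi_1(S(\EE))$ is an extension of $G/H$ by $\pi_1(Y)$. Write
$A=\CC^2/\Omega$. By the first paragraph, $\pi_1(S(\EE))$ maps
isomorphically onto the fundamental group $\Omega\rtimes\{\pm1\}$ of the
smooth locus of $A/\pm1$. The element $\mu_e$ becomes the reflection
$z\mapsto 2z_e-z$, where $z_e\in\frac12\Omega$ lifts $e\in A[2]$.

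The quotient by the normal closure of one reflection $\mu_{e_0}$ is
$\Omega/2\Omega\cong A[2]$, and in it $\mu_e$ becomes $e-e_0$. This gives
$\pi_1(S(T))$ for $T\neq\EE$. The abelianization of
$\Omega\rtimes\{\pm1\}$ is $\ZZ_2^5$.
\end{proof}

\section{Deformations of the surfaces $X_T$}\label{sec.XT}

Fix $T$, and let $\gamma$ range over the components of $\Gamma_T$. Over
$\Def(\Sigma,\Lambda_T)$ the line bundles $L_T$, $\oo(D_\gamma)$ and
$\oo(N_e)$, $e\in T$, extend. By \eqref{eq.RR} and base change, so do all
the sections of $\oo(D_\gamma)$ and $\oo(N_e)$. Hence the deformations of
$\Sigma$ together with these curves are parametrized by a \emph{smooth}
germ
\[
P_T\cong\Def(\Sigma,\Lambda_T)\times\prod_\gamma\bigl(|D_\gamma|,
D_\gamma\bigr).
\]
On the family $\{\Sigma_s\}_{s\in P_T}$ we have relative divisors
$\DD_\gamma$ and $\NN_e$, with fibres $D_{\gamma,s}$ and $N_{e,s}$. As
$D_\gamma N_e=0$, the equation of $\DD_\gamma$ restricts on $\NN_e$, for
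$e\in\gamma$, to a holomorphic function $\lambda_e$ on $P_T$, defined up
to a unit. The curve $N_{e,s}$ is contained in $D_{\gamma,s}$ if
$\lambda_e(s)=0$, and is disjoint from it otherwise.

\begin{proposition}\label{prop.family}
There is a $\QQ$-Gorenstein deformation $\XX_T\to P_T$ of $X_T$ which, at
the point indexed by $e\in T$, is the pull-back of \eqref{eq.versal} by
$\lambda_e$. If $\lambda_e(s)\neq0$ for all $e\in T$, then the fibre $X_s$
is smooth and is the blow-up at $n$ points of a minimal surface $M$, with
$n$ and $M$ as in Theorem \ref{thmA}.
\end{proposition}

\begin{proof}
Contract the divisors $\NN_e$ (see \cite{BW74}). We get a family of nodal
K3 surfaces $\bar\Sigma_s$, which near each node is the product
$(\CC^2/\pm1)\times P_T$. By \eqref{eq.D}, each $\DD_\gamma$ is the
pull-back of a Cartier divisor. Near the node indexed by $e\in\gamma$,
this divisor has an equation $h(u,v,s)$ which is even in $(u,v)$, with
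$h(u,v,0)=uv$, and we may take $\lambda_e(s)=h(0,0,s)$.

Away from the nodes, take the double cover given by $L_T$ and
$\sum\DD_\gamma+\sum\NN_e$. By \eqref{eq.D} and Proposition
\ref{prop.cover}, its central fibre is the smooth locus of $X_T$. Near a
node, pull this cover back to the product of $P_T$ with a punctured ball
in $\CC^2$. That product is simply connected, so the cover becomes
$w^2=h$. The involution $(u,v)\mapsto(-u,-v)$ acts on $w$ by a constant
sign, which is $-1$ by \eqref{eq.Xlocal}. We can therefore glue in the
local families \eqref{eq.local}, and this defines $\XX_T$.

Suppose that no $\lambda_e(s)$ vanishes. The branch curve on
$\bar\Sigma_0$ is singular only at the nodes. By Section \ref{sub.local},
$X_s$ is then smooth, and $X_s\to\bar\Sigma_s$ is branched over the nodes
and over the disjoint smooth curves $D_{\gamma,s}$. Each of these is
connected, being a deformation of a connected reduced curve, and has genus
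$b_1(\gamma)$. If $R_\gamma$ is the ramification curve over it, then
\[
K_{X_s}=\sum_\gamma R_\gamma,\qquad
R_\gamma^2=\tfrac12D_\gamma^2=b_1(\gamma)-1.
\]
So the trees give $n$ disjoint $(-1)$-curves. Contracting them we obtain a
surface $M$ with nef canonical divisor
$R=\sum_{b_1(\gamma)>0}R_\gamma$. Since $X_s$ is diffeomorphic to $S(T)$,
Proposition \ref{prop.cover} gives $q(M)=0$ and $p_g(M)=1$.

If $g=0$, then $R=0$ and $M$ is a K3 surface.

If $g=1$, or if $T$ is a pair of squares, then $R\ne0$ and $R^2=0$, so $M$
is a properly elliptic surface over $\PP^1$. Let $m_l\Phi_l$ be its
multiple fibres. Since $\chi(\oo_M)=2$, the divisor $\sum(m_l-1)\Phi_l$ is
canonical, and since $p_g=1$ it equals $R$. Now $R$ is reduced and has
one, respectively two, connected components. Hence $M$ is $E(2)_2$,
respectively $E(2)_{2,2}$.

Two disjoint cycles in $K_{4,4}$ have length $4$ and use all the vertices.
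So in the remaining cases exactly one component $\gamma$ is not a tree,
and $b_1(\gamma)=g\ge2$. Then $M$ is of general type, $K_M^2=g-1$, and
\[
h^0(2K_M)=K_M^2+\chi(\oo_M)=g+1=h^0(D_{\gamma,s}).
\]
Thus every bicanonical section comes from $\bar\Sigma_s$, and $M$ is a
Todorov surface. By Proposition \ref{prop.pi1},
$\operatorname{Pic}(M)[2]=H^1(M,\ZZ_2)\cong\ZZ_2^\alpha$.
\end{proof}

\begin{theorem}\label{teo.smoothing}
If $T$ is not a dumbbell, then the general fibre of $\XX_T\to P_T$ is
smooth. If $\Gamma_T$ has no bridge, this is already true over the factor
$\prod|D_\gamma|$, on which $\Sigma$ stays fixed.
\end{theorem}

\begin{proof}
Both bases are irreducible, so it is enough to show that no $\lambda_e$
vanishes identically. Let $\gamma$ be the component containing $e$.

If $e$ is not a bridge, then $D_\gamma-N_e$ is connected and reduced, of
arithmetic genus $b_1(\gamma)-1$. By \eqref{eq.RR} we have
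$h^0(D_\gamma-N_e)<h^0(D_\gamma)$, so $\lambda_e$ is not identically zero
on $|D_\gamma|$.

Let $e$ be a bridge, and suppose that $\lambda_e\equiv0$ on $P_T$. Then
$\DD_\gamma-\NN_e$ is an effective relative divisor, whose central fibre
is a disjoint union $D_{\gamma'}\sqcup D_{\gamma''}$. Being proper over
$P_T$, it is itself the disjoint union of deformations of $D_{\gamma'}$
and $D_{\gamma''}$. So $\oo(D_{\gamma'})$ extends over
$\Def(\Sigma,\Lambda_T)$, and $D_{\gamma'}\in\Lambda_T$ by Section
\ref{sub.K3}. By Lemma \ref{lem.key} \pt{i}, $T$ is a dumbbell.
\end{proof}

This proves \pt{d}$\Rightarrow$\pt{b} in Theorem \ref{thmA}, together with
the description of the smoothing. The implications
\pt{c}$\Rightarrow$\pt{b}$\Rightarrow$\pt{a} follow from Section
\ref{sub.local}, the first by resolving simultaneously the points with
Milnor number $1$.

\section{The rational blow-downs $S(T)$}\label{sec.ST}

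\subsection{The case where $T$ is a dumbbell}

We now prove \pt{a}$\Rightarrow$\pt{d}. The proof uses the known relation
between two disjoint sections of $E(4)$ and double planes branched over an
octic (\cite{Go95}, \cite{LP11}); we include the details in the form that
we need.

\begin{theorem}\label{teo.dumbbell}
Let $T$ be a dumbbell. Then
\begin{itemize}
\item[\pt{i}] $\pi_1(S(T))=\ZZ_2$, and the universal cover of $S(T)$ is
orientedly diffeomorphic to a double cover of $\PP^2$ branched over a
smooth octic;
\item[\pt{ii}] $S(T)$ has no complex structure, with either orientation.
\end{itemize}
\end{theorem}

\begin{proof}
\pt{i} Write $T=T_0\cup\{e\}$ with $T_0$ a pair of squares. The complement
of $T_0$ is an affine hyperplane, and it is spanned by any seven of its
points. So $S(T)$ and $S(T_0)$ both have fundamental group $\ZZ_2$, by
Proposition \ref{prop.pi1}.

The graph $\Gamma_{T_0}$ has no bridge, so we can smooth $X_{T_0}$ to a
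surface $M=E(2)_{2,2}$ while keeping $\Sigma$ fixed. Throughout this
deformation $N_e$ avoids the nodes and meets the branch curve
transversally in two points. Hence $\tilde N_e$ deforms to a $(-4)$-curve
$C\subset M$, and $S(T)$ is the rational blow-down of $M$ along $C$. In
the universal cover $\tilde M$ the curve $C$ lifts to two disjoint
$(-4)$-curves $C'$ and $C''$. Their rational blow-down is the universal
cover of $S(T)$.

The surface $\tilde M$ is minimal and has an elliptic fibration
$\varphi\colon\tilde M\to\PP^1$, with $\chi(\oo_{\tilde M})=4$. If $\Phi$
is a fibre and the $m_l$ are the multiplicities of the multiple fibres,
then numerically $K_{\tilde M}\equiv(2+\sum(1-1/m_l))\Phi$. As
$K_{\tilde M}C'=K_{\tilde M}C''=2$, there are no multiple fibres and $C'$,
$C''$ are sections. We have an exact sequence
\[
0\to\oo_{\PP^1}\to\varphi_*\oo(C'+C'')\to\oo_{\PP^1}(-4)^{\oplus2}
\to R^1\varphi_*\oo_{\tilde M}\to0,
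\]
in which each summand $\oo_{\PP^1}(-4)$ maps isomorphically onto
$R^1\varphi_*\oo_{\tilde M}$. It follows that $\oo(C'+C'')$ is relatively
generated, with direct image $\oo\oplus\oo(-4)$. It defines a morphism of
degree $2$ onto the fourth Hirzebruch surface, which contracts only
$(-2)$-curves, and for which $C'+C''$ is the preimage of the negative
section. The branch curve is disjoint from this section and has degree $4$
on the rulings.

Contract $C'$, $C''$ and those $(-2)$-curves. We obtain a double cover of
$\PP(1,1,4)$ branched over a curve of degree $16$ which misses the vertex.
It is the member $\lambda=0$ of the family
\[
x_0x_2-x_1^2=\lambda z,\qquad y^2=f_8(x_0,x_1,x_2,z)
\qquad\text{in }\PP(1,1,1,2,4),
\]
where $f_8$ has degree $8$ and contains the monomial $z^4$. At the two
points over the vertex this family is \eqref{eq.versal}. For
$\lambda\neq0$ and a general small perturbation of $f_8$, we get a double
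plane branched over a smooth octic. Smoothing a rational double point has
the same effect on the diffeomorphism type as resolving it, so \pt{i}
follows.

\pt{ii} Let $W$ be a complex surface diffeomorphic to $S(T)$. Since
$b_1(W)=0$, it is K\"ahler and $b_2^+(W)$ is odd. But $S(T)$ has
$(b_2^+,b_2^-)=(3,18)$. So the orientations agree, and
\[
p_g(W)=1,\qquad q(W)=0,\qquad K_W^2=1.
\]
Hence $W$ is of general type. Let $W_0$ be its minimal model. The
universal cover of $W$ has second plurigenus $2K_{W_0}^2+4$. The double
plane in \pt{i} is minimal with $K^2=2$ and $\chi(\oo)=4$, so its second
plurigenus is $6$. By Theorem \ref{teo.known} \pt{iii} we get
$K_{W_0}^2=1$. Then $W_0$ is simply connected by Theorem \ref{teo.known}
\pt{i}, a contradiction.
\end{proof}

\begin{remark}\label{rem.homeo}
Let $T'$ consist of $K_{2,4}$ and one more edge. Then $S(T')$ is a Todorov
surface with $K^2=2$ and $\pi_1=\ZZ_2$, blown up once. If $T$ is a
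dumbbell, $S(T)$ and $S(T')$ have the same fundamental group and the same
odd intersection form, and their universal covers, of signature $-30$, are
not spin. By the classification of closed oriented $4$-manifolds with
finite cyclic fundamental group \cite{HK93}, they are homeomorphic. So the
obstruction in Theorem \ref{teo.dumbbell} depends on the smooth structure.
\end{remark}

\subsection{The diffeomorphism types}

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|c|c|c|l}
minimal model & $g$ & $\alpha$ & $t$ & an example with least $t$\\
\hline
K3 & 0 & 0 & $0,\dots,7$ & $\emptyset$\\
$E(2)_2$ & 1 & 0 & $4,\dots,8$ & $K_{2,2}$\\
$E(2)_{2,2}$ & 2 & 1 & $8$ & a pair of squares\\
not complex & 2 & 1 & $9$ & a dumbbell\\
\hline
Todorov, $K^2=1$ & 2 & 0 & $6,\dots,9$ & $K_{2,3}$\\
Todorov, $K^2=2$ & 3 & 0 & $8,9,10$ & $K_{3,3}$ minus an edge\\
Todorov, $K^2=2$ & 3 & 1 & $8,9,10$ & $K_{2,4}$\\
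Todorov, $K^2=3$ & 4 & 0 & $9,10,11$ & $K_{3,3}$\\
Todorov, $K^2=3$ & 4 & 1 & $10,11$ & $K_{2,4}$ and a row of valency $2$\\
Todorov, $K^2=4$ & 5 & 1 & $11,12$ & $K_{3,4}$ minus an edge\\
Todorov, $K^2=4$ & 5 & 2 & $12$ & $K_{4,4}$ minus a perfect matching\\
Todorov, $K^2=5$ & 6 & 2 & $12,13$ & $K_{3,4}$\\
Todorov, $K^2=6$ & 7 & 3 & $14$ & $K_{4,4}$ minus two edges\\
Todorov, $K^2=7$ & 8 & 4 & $15$ & $K_{4,4}$ minus an edge\\
Todorov, $K^2=8$ & 9 & 5 & $16$ & $K_{4,4}$
\end{tabular}
\medskip
\caption{The $38$ rational blow-downs.}\label{table}
\end{table}

\begin{proof}[Proof of Theorem \ref{thmB}]
The affine hyperplanes of $\EE$ are the subgraphs $K_{2,4}$, the subgraphs
$K_{4,2}$ and the pairs of squares. The perfect matchings are affine
planes, since every bijection of $\FF_2^2$ is affine. The number $\alpha$
is the dimension of the space of affine functions which vanish outside
$T$. A hyperplane has no bridge, so adding or removing a bridge changes
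neither $g$ nor $\alpha$. Also $\alpha>0$ if and only if $T$ contains a
hyperplane. In particular $\alpha=0$ when $g\le1$, and $(g,\alpha)=(2,1)$
only for pairs of squares and dumbbells.

Therefore $(t,g,\alpha)$ determines whether $T$ is a dumbbell. If it is
not, the triple determines the case of Theorem \ref{thmA} and the number
$n=K_M^2+8-t$. By Theorem \ref{teo.Morrison}, Theorem \ref{teo.known}
\pt{ii} and the fact that all K3 surfaces are diffeomorphic, it determines
$S(T)$. The dumbbells form a single orbit under permutations of the rows
and of the columns. These permutations are realized by monodromy as the
quartics defining $C_1$ and $C_2$ vary, so all dumbbells give the same
manifold.

Conversely, $b_2$ determines $t$, and $H_1$ determines $\alpha$. The
dumbbells are singled out by Theorem \ref{teo.dumbbell}. In each of the
four cases of Theorem \ref{thmA} the second plurigenus is $g+1$. The
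signature $t-24$ is negative, so any diffeomorphism between two of our
manifolds preserves the orientation. By Theorem \ref{teo.known} \pt{iii}
it preserves $g$.

It remains to list the triples. Forests have $0\le t\le7$. Leaving aside
forests, pairs of squares and dumbbells, $\Gamma_T$ has exactly one
component which is not a tree. For $g\geq 2$ the pair $(\alpha,g-1)$ is
then in the list of Theorem \ref{teo.Morrison}. Let $\nu$ be the least
number of vertices of a connected subgraph with given $g$ and $\alpha$.
Then $\nu+g-1\le t\le g+7$, and every value in this range is reached by
attaching the remaining vertices one at a time. A connected subgraph with
$p$ rows and $q$ columns has $g\le(p-1)(q-1)$. So for $g=1,\dots,9$ we
have, respectively,
\[
\nu\ge 4,\ 5,\ 6,\ 6,\ 7,\ 7,\ 8,\ 8,\ 8.
\]
Equality for $g=4$ forces $K_{3,3}$, which has $\alpha=0$. Equality for
$g=5$ forces $K_{3,4}$ or $K_{4,3}$ minus an edge, which has $\alpha=1$.
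Hence $\nu\ge7$ for $(g,\alpha)=(4,1)$ and $\nu=8$ for $(g,\alpha)=(5,2)$.
The last column of Table \ref{table} shows that all these bounds are
attained, and the table contains $38$ triples.
\end{proof}

\section{Deformations of the product-quotient surface $X$}\label{sec.X}

\subsection{Smoothings with prescribed Milnor numbers}

By Section \ref{sub.local}, a point of $\Def(X)$ with smooth fibre has a
\emph{type}: the set of singular points of $X$ at which the Milnor number
is $0$. The type is locally constant, so each smoothing component of
$\Def(X)$ has a type. The next result gives \pt{d}$\Rightarrow$\pt{c} and
completes the proof of Theorem \ref{thmA}.

\begin{proposition}\label{prop.components}
If $T$ is not a dumbbell, then $\Def(X)$ has a smoothing component of type
$T$. In particular, $\Def(X)$ has at least $2^{16}-144=65392$ smoothing
components.
\end{proposition}

\begin{proof}
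It suffices to find points of type $T$ arbitrarily close to the origin.
The singularities of $X$ are rational, so $\XX_T\to P_T$ blows down to a
deformation $\{X'_s\}$ of $X$ \cite[(11.4)]{KM92}. The map $X_s\to X'_s$
contracts the compact curves lying in small neighbourhoods of the
$\tilde N_e$ with $e\notin T$. An irreducible curve $C$ of this kind has
class $m[\tilde N_e]$ with $m>0$, and adjunction shows that $m=1$ and that
$C$ is a $(-4)$-curve. If $C$ exists, its image shows that $[N_e]$ is of
type $(1,1)$ on $\Sigma_s$.

Take $s$ general, so that $X_s$ is smooth. Then $C$ can exist only if
$N_e\in\Lambda_T$, and hence only if $T\cup\{e\}$ is a pair of squares, by
Lemma \ref{lem.key} \pt{ii}. If there is no such curve, $X'_s=X_s$ is
smooth of type $T$.

Otherwise $e$ is unique, and $\Gamma_T$ consists of a $4$-cycle and a
path $\gamma$. So $X_s$ is the blow-up of $M=E(2)_2$ at a point $p$, with
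exceptional curve $R_\gamma$. We have $CR_\gamma=N_eD_\gamma=2$ and
$K_{X_s}C=2$. Hence the image of $C$ in $M$ is singular at $p$ and has
degree $0$ on $K_M$, so it is a component of a fibre. If we move $p$ to a
nearby point of a smooth fibre, the same computation shows that the
blow-up contains no irreducible curve in the class of $C$. This
deformation of $X_s$ therefore blows down to a smoothing of $X'_s$ with
Milnor number $1$. By openness of versality, there are points of type $T$
in $\Def(X)$ arbitrarily close to $[X'_s]$.
\end{proof}

We do not determine the exact number of components of $\Def(X)$, since
several of them may have the same type.

\subsection{The $\QQ$-Gorenstein deformations}

\begin{proof}[Proof of Theorem \ref{thmC}]
\pt{i} By \eqref{eq.Xlocal}, $Y\to X$ is the index one cover at each
singular point, and it is \'etale elsewhere. So the $\QQ$-Gorenstein
deformations of $X$ correspond to the $G/H$-equivariant deformations of
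$Y$ (see \cite[Section 3]{Ha04}). In particular the tangent space of
$\Def^{\mathrm{QG}}(X)$ is $\operatorname{Ext}^1(\Omega^1_Y,\oo_Y)^{G/H}$.
Consider its map to the space $\CC^{16}$ of first order deformations of
the nodes of $Y$. The kernel is
\[
H^1(\Theta_Z)^G=H^1(\Theta_{C_1})^G\oplus H^1(\Theta_{C_2})^G\cong\CC^2,
\]
and corresponds to varying the cross-ratios of the two sets of branch
points. The image of the whole of $\operatorname{Ext}^1(\Omega^1_Y,\oo_Y)$
in $\CC^{16}$ has dimension $10$ \cite[Proposition 3.4]{LPo15}. Hence the
tangent space has dimension at most $12$. We shall construct a
$\QQ$-Gorenstein family over $(\CC^2\times\MM,0)$ with injective
Kodaira--Spencer map; such a family is necessarily semiuniversal.

We use classical theta functions, for which see \cite{BL04}. Let
$A_\tau=\CC^2/(\tau\ZZ^2+\ZZ^2)$, where $\tau$ varies in the Siegel upper
half space near a diagonal period matrix $\tau^0$ of $A$. Let
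$\mathcal L_\tau$ be the square of the line bundle of the theta divisor.
For a characteristic
$\epsilon=(\epsilon',\epsilon'')\in\{0,1\}^2\times\{0,1\}^2$, the function
$\theta_\epsilon(2z,\tau)$ is a section of $\mathcal L_\tau^2$. For
diagonal $\tau$ it is a product of two theta functions of one variable.
Among the ten even characteristics, nine give products of two even
functions, and for these $\theta_\epsilon(0,\tau^0)\neq0$. The tenth,
$\epsilon_0$, gives the product of the two odd functions, so the divisor
of $\theta_{\epsilon_0}(2z,\tau^0)$ is $\Delta$. Put
\[
h(z)=\sum_{\epsilon\text{ even}}a_\epsilon\,\theta_\epsilon(2z,\tau),
\]
with $a_{\epsilon_0}=1$ and the other nine $a_\epsilon$ small. Consider
the surfaces $w^2=h(z)$ in the total space of $\mathcal L_\tau$, and
divide them by $(z,w)\mapsto(-z,-w)$.

The bundle $\mathcal L_{\tau^0}$ is the pull-back of $\oo(1,1)$ by
$A\to\PP^1\times\PP^1$, so the central double cover is $Y$. The lift
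$(z,w)\mapsto(-z,w)$ acts trivially on the fibres of $\mathcal L_\tau$
over all the $2$-torsion points, because $\mathcal L_\tau$ is the square
of a symmetric line bundle. Comparing with \eqref{eq.Xlocal}, we see that
our quotients form a deformation of $X$, of the form \eqref{eq.local} at
each singular point.

The $2$-torsion point $e$ is represented by $z_e=\frac12(\tau e'+e'')$,
and
\[
\theta_\epsilon(2z_e,\tau)=(-1)^{\langle\epsilon,e\rangle}
\exp(-\pi\sqrt{-1}\;{}^te'\tau e')\,\theta_\epsilon(0,\tau),
\qquad\langle\epsilon,e\rangle=\epsilon'\cdot e''+\epsilon''\cdot e'.
\]
Up to a unit, the smoothing parameter $h(z_e)$ is therefore
\begin{equation}\label{eq.magic}
m_e=\sum_{\epsilon\text{ even}}
(-1)^{\langle\epsilon+\epsilon_0,e\rangle}c_\epsilon,
\qquad c_\epsilon=a_\epsilon\,\theta_\epsilon(0,\tau).
\end{equation}
The function $c_{\epsilon_0}$ vanishes for diagonal $\tau$. By the heat
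equation, $\partial c_{\epsilon_0}/\partial\tau_{12}$ at $\tau^0$ is a
non-zero multiple of the product of the derivatives of the two odd theta
functions at $0$, and so it is not zero. Hence $\tau_{11}$, $\tau_{22}$
and the ten $c_\epsilon$ are local coordinates on our $12$-dimensional
base.

The characters of $E_1[2]\times E_2[2]$ which occur in \eqref{eq.magic}
are the trivial one and the nine which are non-trivial on both factors.
They form a basis of $\MM$, because a matrix is semi-magic exactly when it
is orthogonal to the other six characters. So $(\tau_{11},\tau_{22},m)$
identifies the base with a germ of $\CC^2\times\MM$. The directions in
$\MM$ map injectively to $\CC^{16}$. The directions $\tau_{11}$ and
$\tau_{22}$ span $H^1(\Theta_Z)^G$, since the cross-ratio is a local
coordinate on the upper half plane. This proves \pt{i}.

\pt{ii} We must find the supports of semi-magic squares. Orient the edges
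from rows to columns. A $1$-chain $m$ on $\Gamma_T$ is semi-magic with
line sum $\ell$ if and only if
\[
\partial m=\ell\Bigl(\sum\text{columns}-\sum\text{rows}\Bigr).
\]
The solutions with $\ell=0$ are the cycles, and a general cycle vanishes
exactly on the bridges. Solutions with $\ell\ne0$ exist if and only if
every component is balanced. On a bridge, any solution takes the value
$\pm\ell(p-q)$, where $p$ and $q$ count the rows and the columns on one
side of it. This gives the criterion.

There are graphs without bridges for $t=0$, $4$, $6$, $7$ (the empty set,
a square, a hexagon, a hexagon with a chord) and for $8\le t\le16$ (any
graph containing an $8$-cycle). There are none for $t=1,2,3,5$. If all the
components are balanced, there is no isolated vertex, so $t\ge4$. If
moreover $t=5$, then $\Gamma_T$ consists of two single edges and a path of
length three, and the middle edge of the path violates the criterion.

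\pt{iii} Restrict the family in \pt{i} to the linear subspace where
$m_e=0$ for all $e\notin T$. There the singular points outside $T$ deform
trivially, and we can resolve them simultaneously. The result is a family
of double covers of Kummer surfaces, resolved at the nodes outside $T$,
whose branch curves deform the image of $\sum D_\gamma$. It is thus a
pull-back of $\XX_T\to P_T$. Suppose that $T$ contains an $8$-cycle and
$t\ge9$. Then $\Gamma_T$ is connected and has no bridge. By \pt{ii} and
Proposition \ref{prop.family}, the general resolved fibre is a minimal
Todorov surface with invariants $(\alpha,t-8)$.

The complement of an $8$-cycle in $K_{4,4}$ is again an $8$-cycle, so we
may take for $\EE\setminus T$ any subset of a fixed $8$-cycle. That cycle
is the union of two disjoint perfect matchings $\Pi_1$ and $\Pi_2$. They
are affine planes, and they are not parallel, as an $8$-cycle is not a
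hyperplane. In suitable affine coordinates
\[
\Pi_1=\{(*,*,0,0)\},\qquad \Pi_2=\{(*,0,*,1)\}.
\]
Subsets of $\Pi_1$ with $0,1,2,3,4$ elements give, respectively,
\[
(\alpha,K^2)=(5,8),\ (4,7),\ (3,6),\ (2,5),\ (2,4).
\]
Let $\Pi'\subset\Pi_1$ have three elements, and put $p=(0,0,0,1)$,
$q=(1,0,0,1)$, $r=(0,0,1,1)$. The sets $\Pi'\cup\{p\}$, $\Pi_1\cup\{p\}$,
$\Pi_1\cup\{p,q\}$ give $(1,4)$, $(1,3)$, $(1,2)$. Adding $r$ to each of
them gives $(0,3)$, $(0,2)$, $(0,1)$. These are the eleven pairs of
Theorem \ref{teo.Morrison}.
\end{proof}

\end{document}
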